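\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{{\mathbb R}}
\newcommand{\haus}{{\mathcal H}^1}
\newcommand{\dive}{{\rm div}\,}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[2]{\medskip\noindent{\bf STEP #1.} {\sl #2}\par\smallskip\noindent}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of local minimality for the Mumford-Shah functional with a regular discontinuity set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Mora and Morini proved by calibrations that a solution of the Euler conditions for the planar Mumford-Shah functional, with a nonvanishing jump along an analytic curve, minimizes the functional for its own boundary values in a neighbourhood of any compact part of the curve. We give a short proof, which also yields uniqueness. After an explicit null Lagrangian is subtracted, the energies can be compared separately on each segment crossing the curve, where it is enough to count the jumps and check a quadratic inequality. The same estimate gives their sufficient condition for graph-minimality, with explicit constants and without the curvature term.
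\end{abstract}

\section{Introduction}

We consider the homogeneous Mumford-Shah functional \cite{MS}
\begin{equation}\label{ms}
MS(v,A):=\int_A|\nabla v|^2\,dx\,dy+\haus(S_v\cap A).
\end{equation}
Here $A\subset\R^2$ is a bounded Lipschitz open set, $v\in SBV(A)$ has approximate gradient $\nabla v$ and discontinuity set $S_v$, and $\haus$ is the length measure (see \cite{AFP}).

\begin{definition}
A function $u\in SBV(A)$ is a Dirichlet minimizer in $A$ if $MS(u,A)\le MS(v,A)$ whenever $v\in SBV(A)$ and the traces of $u$ and $v$ on $\partial A$ agree.
\end{definition}

Let $\Gamma$ be a regular curve with arc-length parameterization $\sigma$. Let $\nu$ be the normal obtained by rotating $\dot\sigma$ counterclockwise, and let $\kappa:=-\ddot\sigma\cdot\nu$ be the curvature. For a function $u$ with $S_u=\Gamma$, the Euler conditions of (\ref{ms}) are:
\begin{description}
\item[i)] $\Delta u=0$ outside $\Gamma$;
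\item[ii)] $\partial_\nu u^+=\partial_\nu u^-=0$ on $\Gamma$;
\item[iii)] $|\nabla u^+|^2-|\nabla u^-|^2=\kappa$ on $\Gamma$,
\end{description}
where $+$ refers to the side towards which $\nu$ points. The functional is not convex, and these conditions do not imply minimality in a given domain. Mora and Morini \cite[Theorem 1.2]{MM} showed that they do imply it near $\Gamma$. Our aim is a short proof of their theorem, which we state with uniqueness added.

\begin{theorem}\label{main}
Let $\Omega_0\subset\R^2$ be open and connected, and let $\Gamma\subset\Omega_0$ be a simple analytic curve joining two points of $\partial\Omega_0$. Assume that $u\in H^1(\Omega_0\setminus\Gamma)$ satisfies $S_u=\Gamma$ and i), ii), iii), and that $u^+\ne u^-$ at each point of $\Gamma$. Let $\Omega\subset\subset\Omega_0$ be a Lipschitz open set which meets $\Gamma$. Then $\Gamma\cap\overline\Omega$ has an open neighbourhood $U\subset\Omega_0$ in which $u$ is a Dirichlet minimizer. Moreover, $u$ is the only minimizer with its trace on $\partial U$.
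\end{theorem}

The case of a small neighbourhood of a point of a rectilinear discontinuity was treated in \cite{DMM}. Both \cite{DMM} and \cite{MM} use the calibration method of Alberti, Bouchitt\'e, and Dal Maso \cite{ABD}. The calibration in \cite{MM} is assembled on seven regions from the solutions of several auxiliary Cauchy problems, and most of the work goes into the nonlocal constraint that it must satisfy. A second route goes through the second variation, introduced in \cite{CMM}. Bonacini and Morini \cite{BM} proved, under somewhat different boundary conditions, that strict stability implies $L^1$-local minimality, and they deduced minimality in thin tubular neighbourhoods. Their proof uses the regularity theory of quasi-minimizers and the calibration of \cite{Mor}.

The only facts on $SBV$ used in our proof are the chain rule, the Gauss-Green formula, and slicing. We subtract a null Lagrangian from the energy, as one does with a calibration. However, we do not require pointwise inequalities for the remainder: we only estimate its integral along each of the short segments which cross $\Gamma$. On such a segment $u$ has energy close to $1$. A competitor with no jump has a very large Dirichlet integral, and one with two or more jumps pays nearly $2$ at least. A competitor with a single jump and moderate energy stays uniformly close to the two branches of $u$. Hence the null Lagrangian has to be chosen carefully only near these branches, and elsewhere it can simply be cut off. No calibration is produced.

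Several ingredients come from earlier work. The conformal coordinates and the reflection of $u$ are those of \cite{MM}. Our null Lagrangian is of the type used in \cite{ABD}, written in terms of a potential as in \cite{GP}. It contains a version of Legendre's device of adding an exact derivative to a second variation, which corresponds to the Riccati equation in \cite{MM}. Counting jumps on parallel segments is the classical way to treat a straight discontinuity between two constants.

\medskip
Our estimate also gives the second result of \cite{MM}, where the domain is fixed and the competitors are close to $u$. The extended graph of $v\in SBV(\Omega)$ is the set of $(x,y,z)\in\Omega\times\R$ such that $z$ lies between the approximate lower and upper limits of $v$ at $(x,y)$.

\begin{definition}
The function $u$ is a local graph-minimizer in $\Omega$ if its extended graph has a neighbourhood $W$ such that $MS(u,\Omega)\le MS(v,\Omega)$ for all $v\in SBV(\Omega)$ with $v=u$ on $\partial\Omega$ and with extended graph in $W$.
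\end{definition}

\begin{definition}
The set $\Omega$ is $\Gamma$-admissible if $\Gamma\cap\overline\Omega$ is an arc meeting $\partial\Omega$ exactly at its endpoints, and $\Omega\setminus\Gamma$ consists of two Lipschitz domains $\Omega_1$ and $\Omega_2$.
\end{definition}

For such a set, following \cite{MM}, we put
$$K_i:=\inf\left\{\int_{\Omega_i}|\nabla f|^2\,dx\,dy:\ f\in H^1(\Omega_i),\ f=0\hbox{ on }\partial\Omega_i\setminus\Gamma,\ \int_{\Gamma\cap\Omega}f^2\,d\haus=1\right\}.$$

\begin{theorem}\label{graph}
In the setting of Theorem \ref{main}, let $\Omega$ be $\Gamma$-admissible. Let $l$ be the length of $\Gamma\cap\Omega$, let $u_i:=u|_{\Omega_i}$, and let $\partial_\tau$ be the derivative with respect to arc-length. If
\begin{equation}\label{suff}
\min\{K_1,K_2\}>\sum_{i=1}^2\Big(16\,\|\partial_\tau u_i\|^2_{L^\infty(\Gamma\cap\Omega)}+128\,l^2\,\|\partial^2_\tau u_i\|^2_{L^\infty(\Gamma\cap\Omega)}\Big),
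\end{equation}
then $u$ is a local graph-minimizer in $\Omega$.
\end{theorem}

In \cite[Theorem 1.5]{MM} the right-hand side of (\ref{suff}) is replaced by $c\,(1+l^2+l^2\|\kappa\|_\infty^2)\sum_i\|\partial_\tau u_i\|_{C^1}^2$, with an absolute constant $c$. That result therefore follows, with $c=128$.

Section 2 collects the standard facts that we need and introduces the coordinates. Theorem \ref{main} is proved in Section 3, and Theorem \ref{graph} in Section 4.

\section{Preliminary results}

Given $L>0$, we write $R_\delta:=(0,L)\times(-\delta,\delta)$, with coordinates $(\xi,\eta)$. Components of vectors are denoted by superscripts, and outer normals by $n$. Let $R=R_\delta$ and $v\in SBV(R)$. We orient the normal $\nu_v$ to $S_v$ so that $\nu_v^\eta\ge0$. We call $v^+$ the trace on the side towards which $\nu_v$ points, and $v^-$ the other trace.

\medskip\noindent{\it The Gauss-Green formula.}
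Let $P=P(\xi,\eta,z)$ be an $\R^2$-valued map of class $C^1$ with compact support in $\overline R\times\R$, and let $\dive P$ be its divergence in $(\xi,\eta)$ for fixed $z$. The chain rule and the trace theorem in $BV$ \cite[Theorems 3.96 and 3.87, Corollary 3.89]{AFP} give
\begin{equation}\label{gg}
\begin{split}
\int_{\partial R}P(\cdot,v)\cdot n\,d\haus={}&\int_R\big[(\dive P)(\cdot,v)+\partial_zP(\cdot,v)\cdot\nabla v\big]\,d\xi\,d\eta\\
&+\int_{S_v}\big[P(\cdot,v^+)-P(\cdot,v^-)\big]\cdot\nu_v\,d\haus .
\end{split}
\end{equation}

\noindent{\it Slicing.}
For a.e.\ $\xi$ the function $v(\xi,\cdot)$ belongs to $SBV(-\delta,\delta)$ and has approximate derivative $\partial_\eta v(\xi,\cdot)$. Its jump set is $S(\xi):=\{\eta:(\xi,\eta)\in S_v\}$, its right and left limits at the jumps are $v^+$ and $v^-$, and its limits at $\pm\delta$ are the traces of $v$ \cite[Section 3.11]{AFP}. By the area formula \cite[Theorem 2.91]{AFP}, for every Borel function $j\ge0$,
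\begin{equation}\label{area}
\int_{S_v}j\,\nu_v^\eta\,d\haus=\int_0^L\sum_{\eta\in S(\xi)}j(\xi,\eta)\,d\xi .
\end{equation}

\noindent{\it Conformal coordinates.}
Let $u$, $\Gamma$, and $\Omega$ be as in Theorem \ref{main}. Choose a compact subarc $\sigma([0,L])$ of $\Gamma$ such that $\Gamma\cap\overline\Omega\subset\sigma((0,L))$, and identify $\R^2$ with $\mathbb C$. Since $\sigma$ is analytic and injective, with $|\dot\sigma|=1$, for small $\delta_0>0$ it extends to a conformal diffeomorphism $\Psi$ of a neighbourhood of $\overline R_{\delta_0}$ onto an open subset of $\Omega_0$, such that $\Psi(\xi,\eta)\in\Gamma$ exactly when $\eta=0$. We write $v$ also for $v\circ\Psi$, and we set $\gamma:=|\Psi'|$. Composition with $\Psi$ preserves $SBV$, traces, and the Dirichlet integral, so that for $\delta\le\delta_0$
$$MS(v,\Psi(R_\delta))=F_\delta(v):=\int_{R_\delta}|\nabla v|^2\,d\xi\,d\eta+\int_{S_v\cap R_\delta}\gamma\,d\haus .$$

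By i) and ii), the restrictions of $u$ to $\{\eta<0\}$ and $\{\eta>0\}$ extend by reflection to harmonic functions $u_1$ and $u_2$, respectively, which are even in $\eta$. Reducing $\delta_0$, we may assume that they are defined near $\overline R_{\delta_0}$ and that $u_1\ne u_2$ at every point of $\overline R_{\delta_0}$.

The harmonic function $\log\gamma$ vanishes for $\eta=0$, so it is odd in $\eta$. By the Cauchy-Riemann equations, $\partial_\eta\log\gamma=-\partial_\xi\arg\Psi'=\kappa$ for $\eta=0$. On the other hand, $|\nabla u_2|^2-|\nabla u_1|^2$ is even in $\eta$, and by iii) it equals $\kappa$ for $\eta=0$. Thus
$$\gamma-1\ge\log\gamma=\kappa(\xi)\eta+O(|\eta|^3),\qquad|\nabla u_2|^2-|\nabla u_1|^2=\kappa(\xi)+O(\eta^2),$$
and there is a constant $C$ such that
\begin{equation}\label{euler}
\gamma(\xi,h)-1-\int_0^h\big(|\nabla u_2|^2-|\nabla u_1|^2\big)(\xi,\eta)\,d\eta\ge-C|h|^3\qquad\hbox{for }(\xi,h)\in R_{\delta_0}.
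\end{equation}
Finally, we define the nonnegative constants $M_1$, $M_2$, and $\Lambda$ by
\begin{equation}\label{Lambda}
M_1^2:=\sum_{i=1}^2\sup_{R_{\delta_0}}|\partial_\xi u_i|^2,\qquad M_2^2:=\sum_{i=1}^2\sup_{R_{\delta_0}}|\partial^2_{\xi\xi}u_i|^2,\qquad\Lambda:=16M_1^2+128L^2M_2^2 .
\end{equation}

\section{Proof of Theorem \ref{main}}

The theorem is the case $v=u$ on $\partial R$ of the next lemma. The boundary term, and the precise value of $\Lambda$, are needed only in Section 4.

\begin{lemma}\label{key}
There is $\varepsilon>0$ such that the following holds for all sufficiently small $\delta>0$, with $R=R_\delta$. If $v\in SBV(R)$ satisfies $v=u$ on the vertical sides of $R$ and $|v-u|\le\varepsilon/2$ on the horizontal sides, then
\begin{equation}\label{keyineq}
F_\delta(v)\ge F_\delta(u)+\int_{\partial R}\big[2(v-u)\,\partial_nu-\Lambda(v-u)^2\big]\,d\haus .
\end{equation}
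If $v=u$ on the whole of $\partial R$, equality holds only when $v=u$ a.e.\ in $R$.
\end{lemma}

\noindent{\sc Proof of the lemma.}
We may assume that $F_\delta(v)<\infty$. Fix $\varepsilon>0$ such that
\begin{equation}\label{eps}
4\varepsilon<|u_2-u_1|\quad\hbox{and}\quad4\varepsilon|\nabla u_i|\le\tfrac1{40}\qquad\hbox{on }\overline R_{\delta_0},\quad i=1,2.
\end{equation}
Below, the constants $C$ do not depend on $\delta$, $v$, or $\xi$, and the smallness required of $\delta$ does not depend on $v$ or $\xi$.

\step{1}{Subtraction of a null Lagrangian.}
Let $a:=1/(16L^2)$ and consider the divergence-free fields
$$Z_1:=0,\qquad Z_2:=a\,(2\xi\eta,-\eta^2).$$
(The flux of $Z_2$ through a graph $\eta=h(\xi)$ is the integral of the exact derivative $-(a\xi h^2)'$.) Choose $\chi\in C_c^\infty(-2\varepsilon,2\varepsilon)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\varepsilon,\varepsilon]$, and set
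$$P(\cdot,z):=\sum_{i=1}^2\chi(z-u_i)\,\big[2(z-u_i)\nabla u_i+Z_i\big].$$
By (\ref{eps}) the two terms have disjoint supports, and for small $\delta$ we have $|P|\le\frac1{20}$ on $R\times\R$. We may also assume that $\gamma\ge\frac9{10}$ on $R$. Define, on $R$ and on $S_v$ respectively,
$$e:=|\nabla v|^2-\partial_zP(\cdot,v)\cdot\nabla v-(\dive P)(\cdot,v),\qquad b:=P(\cdot,v^+)-P(\cdot,v^-).$$
The derivatives of $P$ are bounded independently of $\delta$. For $|z-u_i|\le\varepsilon$ we have $\partial_zP=2\nabla u_i$ and, since $u_i$ is harmonic, $\dive P=-2|\nabla u_i|^2$. Hence
\begin{align}
e&\ge\tfrac12|\nabla v|^2-C&&\hbox{in }R,\label{rough}\\
e&=|\nabla u_i|^2+|\nabla(v-u_i)|^2&&\hbox{where }|v-u_i|\le\varepsilon.\label{exact}
\end{align}
On $\partial R$ we have $P(\cdot,v)=2(v-u)\nabla u+Z_i$, with $i=1$ for $\eta<0$ and $i=2$ for $\eta>0$. The flux of $Z_2$ through $\partial R\cap\{\eta>0\}$ is zero, because $Z_2$ is divergence-free and vanishes for $\eta=0$. So (\ref{gg}) gives
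\begin{equation}\label{null}
F_\delta(v)-2\int_{\partial R}(v-u)\,\partial_nu\,d\haus=\int_Re\,d\xi\,d\eta+\int_{S_v}(\gamma-b\cdot\nu_v)\,d\haus .
\end{equation}

\step{2}{Reduction to vertical segments.}
Since $|b|\le\frac1{10}$ and $\gamma\ge\frac9{10}$, we have $1+(b^\xi)^2\le2\gamma$, so the vector $(b^\xi,\gamma-(b^\xi)^2)$ has length at most $\gamma$. Taking its scalar product with $\nu_v$, we find
\begin{equation}\label{jump}
\gamma-b\cdot\nu_v\ge j\,\nu_v^\eta,\qquad\hbox{where}\quad j:=\gamma-(b^\xi)^2-b^\eta\ge\tfrac34 .
\end{equation}
Let
$$E(\xi):=\int_{-\delta}^\delta e(\xi,\eta)\,d\eta+\sum_{\eta\in S(\xi)}j(\xi,\eta),\qquad E_0(\xi):=\int_{-\delta}^\delta|\nabla u(\xi,\eta)|^2\,d\eta+1 .$$
By (\ref{jump}) and (\ref{area}), the right-hand side of (\ref{null}) is at least $\int_0^LE\,d\xi$, while $F_\delta(u)=\int_0^LE_0\,d\xi$. Therefore (\ref{keyineq}) follows if we prove that, for a.e.\ $\xi$,
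\begin{equation}\label{slice}
E(\xi)\ge E_0(\xi)-\Lambda|q|^2,\qquad\hbox{where}\quad q:=\big((v-u_1)(\xi,-\delta),\,(v-u_2)(\xi,\delta)\big).
\end{equation}
We fix a value of $\xi$ for which the slicing properties hold, and omit it from the notation. For small $\delta$ we have $E_0\le\frac54$, so (\ref{slice}) holds strictly if $E>\frac54$. Assume from now on that $E\le\frac54$.

\step{3}{Counting the jumps.}
By (\ref{rough}) and (\ref{jump}), for small $\delta$,
$$\frac12\int_{-\delta}^\delta|\partial_\eta v|^2\,d\eta+\frac34\,\#S(\xi)\le\frac54+C\delta<\frac32 .$$
Thus there is at most one jump. Moreover, by the Cauchy-Schwarz inequality and for small $\delta$,
$$\int_{-\delta}^\delta|\partial_\eta(v-u_i)|\,d\eta\le\sqrt{6\delta}+C\delta\le\frac\varepsilon2,\qquad i=1,2.$$
Recall that $|q_1|,|q_2|\le\varepsilon/2$. If there were no jump, we would have both $|v-u_1|\le\varepsilon$ and $|v-u_2|\le\varepsilon$ on the whole segment, against (\ref{eps}). So there is exactly one jump point $h$, and
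\begin{equation}\label{close}
|v-u_1|\le\varepsilon\quad\hbox{on }(-\delta,h),\qquad|v-u_2|\le\varepsilon\quad\hbox{on }(h,\delta).
\end{equation}

\step{4}{Segments with one jump.}
Let $p:=\big((v^--u_1)(h),\,(v^+-u_2)(h)\big)$ and
$$\mathcal D:=\int_{-\delta}^h|\nabla(v-u_1)|^2\,d\eta+\int_h^\delta|\nabla(v-u_2)|^2\,d\eta .$$
By (\ref{close}), (\ref{exact}), and (\ref{euler}),
\begin{equation}\label{diff}
\begin{split}
E-E_0&=\mathcal D+\gamma(h)-1-\int_0^h\big(|\nabla u_2|^2-|\nabla u_1|^2\big)\,d\eta-(b^\xi)^2-b^\eta\\
&\ge\mathcal D-C\delta h^2-(b^\xi)^2-b^\eta ,
\end{split}
\end{equation}
where $b=2p_2\nabla u_2-2p_1\nabla u_1+Z_2$, computed at $(\xi,h)$. Since $\partial_\eta u_i=0$ for $\eta=0$ and $\partial^2_{\eta\eta}u_i=-\partial^2_{\xi\xi}u_i$, we have $|\partial_\eta u_i(h)|\le|h|\sup|\partial^2_{\xi\xi}u_i|$. Using $16aL^2=1$, we obtain
\begin{align*}
(b^\xi)^2&\le\big(2M_1|p|+2aL|h|\big)^2\le8M_1^2|p|^2+\tfrac12ah^2,\\
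b^\eta&\le2M_2|p||h|-ah^2\le64L^2M_2^2|p|^2-\tfrac34ah^2 .
\end{align*}
The sum of the right-hand sides is $\frac12\Lambda|p|^2-\frac14ah^2$. The Cauchy-Schwarz inequality gives $|p-q|^2\le2\delta\mathcal D$, whence $\frac12|p|^2\le2\delta\mathcal D+|q|^2$. So (\ref{diff}) yields
\begin{equation}\label{final}
E-E_0\ge(1-2\delta\Lambda)\,\mathcal D+\Big(\frac a4-C\delta\Big)h^2-\Lambda|q|^2 .
\end{equation}
For small $\delta$ the coefficients of $\mathcal D$ and $h^2$ are positive. This proves (\ref{slice}), and hence (\ref{keyineq}).

If $v=u$ on $\partial R$ and equality holds in (\ref{keyineq}), then $q=0$ and $E=E_0\le\frac54$ for a.e.\ $\xi$. By (\ref{final}) we get $h=0$ and $\mathcal D=0$, so that $v=u$ on almost every vertical segment.
\qed

\noindent{\sc Proof of Theorem \ref{main}.}
Take $\delta$ as in Lemma \ref{key} and let $U:=\Psi(R_\delta)$. This is a Lipschitz open neighbourhood of $\Gamma\cap\overline\Omega$ contained in $\Omega_0$. If $v\in SBV(U)$ and $v=u$ on $\partial U$, then (\ref{keyineq}) reads $MS(v,U)\ge MS(u,U)$, and equality holds only for $v=u$.
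\qed

\section{The graph-minimality}

To pass from a thin strip to the whole of $\Omega$, we show that the energy outside the strip pays for the boundary term in (\ref{keyineq}).

\medskip\noindent{\sc Proof of Theorem \ref{graph}.}
Let $\Sigma:=\Gamma\cap\overline\Omega$. By (\ref{suff}) and (\ref{Lambda}), we can choose the arc $\sigma([0,L])$ so close to $\Sigma$, and then $\delta_0$ so small, that
\begin{equation}\label{gap}
\Lambda<\min\{K_1,K_2\}
\end{equation}
and that $\Psi$ maps the vertical sides of $\overline R_{\delta_0}$ outside $\overline\Omega$.

Suppose that $u$ is not a local graph-minimizer. For large $k$, the points of $\Omega\times\R$ such that $(x,y)\in\Psi(R_{1/k})$ or $|z-u(x,y)|<1/k$ form a neighbourhood of the extended graph of $u$. Hence there is $w_k\in SBV(\Omega)$, with zero trace on $\partial\Omega$, such that
$$MS(u+w_k,\Omega)<MS(u,\Omega),\qquad|w_k|\le1/k\quad\hbox{a.e.\ in }\Omega\setminus\Psi(R_{1/k}).$$
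We extend $w_k$ by zero to $\R^2$, which adds no length to its jump set. Choose $\delta_k\in(1/k,2/k)$ such that $U_k:=\Psi(R_{\delta_k})$ satisfies $\haus(S_{w_k}\cap\partial U_k)=0$; only countably many values are excluded. Set
$$A_k:=\R^2\setminus\overline U_k,\qquad J_k:=S_{w_k}\cap A_k,\qquad m_k:=\Big(\int_{\partial R_{\delta_k}}(w_k\circ\Psi)^2\,d\haus\Big)^{1/2}\le\frac{\sqrt{2L}}k .$$

\step{1}{The energy outside the strip.}
For large $k$, Lemma \ref{key} and the conformal invariance of $\partial_nu\,d\haus$ give
\begin{equation}\label{inside}
MS(u+w_k,U_k)-MS(u,U_k)\ge2\int_{\partial U_k}w_k\,\partial_nu\,d\haus-\Lambda m_k^2 .
\end{equation}
The function $w_k1_{A_k}$ has compact support in $\Omega_0\setminus\Gamma$, where $\nabla u$ is smooth and divergence-free. So the integral of $\nabla u$ against $D(w_k1_{A_k})$ vanishes, that is,
$$\int_{A_k\cap\Omega}\nabla u\cdot\nabla w_k\,dx\,dy=-\int_{J_k}(w_k^+-w_k^-)\,\nabla u\cdot\nu_{w_k}\,d\haus-\int_{\partial U_k}w_k\,\partial_nu\,d\haus .$$
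Since $\nabla u$ is bounded on $\overline\Omega\setminus\Gamma$ and $|w_k^+-w_k^-|\le2/k$ on $J_k$, for large $k$ the energy of $u+w_k$ in $A_k\cap\Omega$, minus that of $u$, is at least
$$\int_{A_k}|\nabla w_k|^2\,dx\,dy+\frac12\haus(J_k)-2\int_{\partial U_k}w_k\,\partial_nu\,d\haus .$$
We add (\ref{inside}) and recall that the total difference of the energies is negative. This gives
\begin{equation}\label{outside}
\int_{A_k}|\nabla w_k|^2\,dx\,dy+\frac12\haus(J_k)<\Lambda m_k^2 .
\end{equation}
In particular $m_k>0$.

\step{2}{Passage to the limit.}
Let $f_k:=w_k1_{A_k}/m_k$. This function vanishes outside $\Omega$ and satisfies $|f_k|\le1/(km_k)$. By (\ref{outside}), $\|\nabla f_k\|_{L^2}^2\le\Lambda$ and
\begin{equation}\label{small}
\int_{J_k}\Big(|f_k^+-f_k^-|+|(f_k^+)^2-(f_k^-)^2|\Big)\,d\haus\le\frac{4\Lambda m_k}k+\frac{2\Lambda}{k^2}\longrightarrow0 .
\end{equation}
The jumps of $f_k$ and $f_k^2$ across $\partial U_k$ have bounded integrals, by the definition of $m_k$. Hence $f_k$ is bounded in $BV(\R^2)$, and so in $L^2$. Since $\nabla(f_k^2)=2f_k\nabla f_k$, the sequence $f_k^2$ is then bounded in $BV(\R^2)$ too, so that $f_k$ is bounded in $L^4$. A subsequence therefore converges in $L^2$ to a function $f$ which vanishes outside $\Omega$.

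The sets $\overline\Omega\cap\partial U_k$ eventually lie in any given neighbourhood of $\Sigma$. By (\ref{small}), the jump part of $Df_k$ thus tends to zero locally in $\R^2\setminus\Sigma$. It follows that $f\in H^1(\R^2\setminus\Sigma)$, that $\nabla f_k\rightharpoonup\nabla f$ weakly in $L^2$, and that $\|\nabla f\|_{L^2}^2\le\Lambda$. As $\Omega$ is Lipschitz, the trace of $f$ on $\partial\Omega_i\setminus\Gamma$ is zero.

It remains to compute the traces on $\Gamma$, for which we use the coordinates $(\xi,\eta)$. Let $\omega(\eta):={\rm sign}\,\eta-\eta/\delta_0$. Integrating the $\eta$-derivative of $\omega f_k^2$ over $R_{\delta_0}\setminus\overline R_{\delta_k}$, and using (\ref{small}) and the definition of $m_k$, we get
$$1-\frac{\delta_k}{\delta_0}=\int_{R_{\delta_0}}\Big(\frac{f_k^2}{\delta_0}-2\omega f_k\,\partial_\eta f_k\Big)\,d\xi\,d\eta+o(1).$$
We let $k\to\infty$ and integrate by parts on the two halves of $R_{\delta_0}$:
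$$1=\int_{R_{\delta_0}}\Big(\frac{f^2}{\delta_0}-2\omega f\,\partial_\eta f\Big)\,d\xi\,d\eta=\int_{\Gamma\cap\Omega}\big[(f^+)^2+(f^-)^2\big]\,d\haus .$$
By the definition of $K_1$ and $K_2$, this implies $\min\{K_1,K_2\}\le\|\nabla f\|_{L^2}^2\le\Lambda$, which contradicts (\ref{gap}).
\qed

\end{document}
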